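\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Fb}{\overline F}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[Local points on twisted Mumford quotients]
{Local Points on Twisted Mumford Quotients: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local points, $p$-adic uniformization, Mumford quotients,
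Shimura curves}

\begin{abstract}
We give a short elementary proof of the theorem of Jordan, Livn\'e and
Varshavsky on the local points of twisted Mumford quotients. We also show
that their necessary condition for the existence of a point is not
sufficient in general.
\end{abstract}

\maketitle

\section{Introduction and notation}

Jordan and Livn\'e \cite{JL} found the $p$-adic fields over which a Shimura
curve over $\bbQ$ of maximal level has a point. Their criterion at the primes
dividing the discriminant was extended to Eichler levels by Ogg \cite{Ogg},
and to Atkin--Lehner twists by Stankewicz \cite{St}. In
\cite[Theorem 4.1]{JLV} Jordan, Livn\'e and Varshavsky treated Frobenius
twists of quotients of Drinfeld's space $\Omega^d_F$ for every $d$. They gave
a necessary condition for the existence of a point over a local field $L$,
and proved it sufficient when $d$ is prime or divides $[L:F]$. They expected
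that a simpler proof should exist, and left open whether the condition is
always sufficient.

Here we reprove their theorem in full. Necessity comes from the valuation of
a single product. For sufficiency we write down the point: it is a Lagrange
resolvent, an eigenvector, or the square root of a resolvent. The longest
step of \cite{JLV}, the construction of a ramified cyclic extension by local
class field theory, is not needed. Neither are Hilbert's Theorem 90 for
$\GL_d$ and the two general position arguments which follow its use there.
Beyond the basic properties of valuations, the one fact we use about local
fields is that units are norms in unramified extensions. In the last section
we recover the criterion for curves, and answer the open question negatively
by an example with $d=4$.

Our notation is as follows. The field $F$ is a finite extension of $\bbQ_p$,
and its algebraic extensions are taken inside a fixed closure $\Fb$. The
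valuation of $\Fb$ is normalized by $\val(F^\times)=\bbZ$, and
$|x|=p^{-\val x}$. For $L$ finite over $F$, we write $L^{(n)}$ for its
unramified extension of degree $n$, $L^\nr$ for the union of these, and
$\Fr_L$ for the Frobenius of $L^\nr/L$. (The reader may take either the
arithmetic or the geometric Frobenius throughout.) The Weil group $W_L$
consists of the $\sigma\in\Gal(\Fb/L)$ which act on $F^\nr$ as an integral
power $\Fr_F^{\deg\sigma}$. It is dense in $\Gal(\Fb/L)$, and its elements of
degree $0$ form the group $\Gal(\Fb/L^\nr)$.

Fix $d\geq2$, and put $\deg\gamma=\val(\det\gamma)$ for $\gamma\in\GL_d(F)$.
Points of $\bbP^{d-1}$ are classes $[v]$ of column vectors, while the letter
$\ell$ is reserved for row vectors. A point $[v]\in\bbP^{d-1}(\Fb)$ belongs to
Drinfeld's space $\Omega=\Omega_F^d$ if and only if $\ell v\neq0$ for all
nonzero $\ell\in F^d$. The actions of $\GL_d(F)$ and of $\Gal(\Fb/F)$ on
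$\bbP^{d-1}(\Fb)$ commute.

\section{Twisted Mumford quotients}\label{quot}

We work in the setting of \cite[Section 4]{JLV}. Thus $\Gamma$ is a subgroup
of $\GL_d(F)$, and $Z\Gamma\subset F^\times$ is its group of scalar matrices.
The image in $\PGL_d(F)$ of a subgroup $\Delta\subset\Gamma$ is denoted by
$P\Delta$. The standing hypotheses are:

A) $\overline\Gamma$ is of finite covolume in $\GL_d(F)$;

B) $P\Gamma$ is discrete and cocompact in $\PGL_d(F)$;

C) $Z\Gamma$ contains $\det\Gamma$.

\noindent
Define positive integers $k$ and $k_+$ by $\val(Z\Gamma)=k\bbZ$ and
$\deg\Gamma=k_+\bbZ$. Then $\deg Z\Gamma=dk\bbZ$ and $k\mid k_+\mid dk$. For
$\Delta\subset\Gamma$ put
$\Delta'=\{\gamma\in\Delta:\deg\gamma\in dk\bbZ\}$.

Let $\gamma\in\Gamma$ act on $\Omega$ in the usual way and on $F^\nr$ by
$\Fr_F^{\deg\gamma}$. The twisted Mumford quotient is
\[
X=\Gamma\backslash(\Omega\,\hat\otimes_F\,\widehat{F^\nr})
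 =P\Gamma\backslash(\Omega\otimes_F F^{(dk)}).
\]
It is a projective variety over $F^{(k_+)}$ (cf.\ \cite{Mus}), whose
$\Fb$-points are the $\Gamma$-orbits of $\Fb$-points of
$\Omega\otimes_FF^{(dk)}$.

From now on $L$ is a finite extension of $F^{(k_+)}$, with ramification index
$e$ and residue degree $f$ over that field. Hence $[L:F]=efk_+$ and
$\deg W_L=fk_+\bbZ$, and an element of $W_L$ of degree $jfk_+$ acts on $L^\nr$
as $\Fr_L^j$.

\begin{lemma}\label{points}
The set $X(L)$ is nonempty if and only if some $P\in\Omega(\Fb)$ has the
following property:
\begin{itemize}
\item[$(*)$] for each $\sigma\in W_L$ there is $\gamma\in\Gamma$ with
$\gamma P=\sigma P$ and $\deg\gamma=\deg\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
An $\Fb$-point of $\Omega\otimes_FF^{(dk)}$ over $F^{(k_+)}$ is a pair
$(P,i)$, where $P\in\Omega(\Fb)$ and $i\in k_+\bbZ/dk\bbZ$ stands for the
embedding $\Fr_F^i$ of $F^{(dk)}$. The actions are
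\[
\gamma(P,i)=(\gamma P,\,i+\deg\gamma),\qquad
\sigma(P,i)=(\sigma P,\,i+\deg\sigma).
\]
Every $\Gamma$-orbit contains a pair $(P,0)$. By density, the orbit is
$L$-rational if and only if each $\sigma\in W_L$ preserves it. This means that
$\sigma P=\gamma P$ for some $\gamma\in\Gamma$ with
$\deg\gamma\equiv\deg\sigma\pmod{dk}$. Multiplying $\gamma$ by an element of
$Z\Gamma$ turns the congruence into an equality.
\end{proof}

\section{Resolvents and radicals}\label{alg}

We shall need two algebraic lemmas. The first adapts the classical proof of
the normal basis theorem for cyclic extensions.

\begin{lemma}\label{resolvent}
Let $A\in\GL_d(F)$ have finite order modulo scalars, and suppose that
$d\mid e\deg A$. Then there is $Q\in\bbP^{d-1}(\Fb)$ such that
$\sigma Q=A^jQ$ whenever $\sigma\in W_L$ has degree $jfk_+$. If $[L:F]\geq d$,
then $Q$ can be taken in $\Omega(\Fb)$.
\end{lemma}

\begin{proof}
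Write $A^n=a\in F^\times$ with $n\geq1$, and put $M=L^{(n)}$. The normalized
valuation of $a$ in $L$ is $ne\deg A/d$, a multiple of $n$. Since every unit
of $L$ is a norm from $M$ \cite[Ch.~V, \S2]{Se}, we have
$a=\Nm_{M/L}\lambda$ for some $\lambda\in M^\times$.

The $L$-linear operator $T(x)=\lambda\Fr_L(x)$ on $M$ satisfies $T^n=a$. Each
$T^i$ is a nonzero multiple of $\Fr_L^i$, so $1,T,\dots,T^{n-1}$ are linearly
independent, by the independence of characters. The minimal polynomial of $T$
therefore has degree $n=\dim_LM$, and so $T$ has a cyclic vector: there is
$c\in M$ such that $c,Tc,\dots,T^{n-1}c$ is a basis of $M$ over $L$. For a
nonzero $w\in L^d$ form the resolvent
\[
v=\sum_{i=0}^{n-1}T^i(c)\,A^{-i}w\ \in M^d .
\]
As $T^n(c)A^{-n}w=cw$, shifting the index gives $\lambda\Fr_L(v)=Av$. If
$\ell v=0$ with $\ell\in F^d$, then $\ell w=0$, because $\ell w$ is the
coefficient of $c$ in $\ell v$. In particular $v\neq0$, and $Q=[v]$ satisfies
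$\Fr_L^jQ=A^jQ$ for all $j$. If $[L:F]\geq d$, choose the coordinates of $w$
linearly independent over $F$. Then $\ell w=0$ forces $\ell=0$, so
$Q\in\Omega(\Fb)$.
\end{proof}

The second lemma is a consequence of Kneser's theorem on radicals \cite{Kn}
(see also \cite{GV}), but it has a short direct proof.

\begin{lemma}\label{radical}
Let $K/F$ be a field extension of prime degree $d$. If $K^\times/F^\times$ has
a subgroup $H$ of order $d^2$, then $d=2$.
\end{lemma}

\begin{proof}
The group $\Gal(\Fb/F)$ is transitive on the $d$ embeddings of $K$, so by
Cauchy's theorem some element $\tau$ permutes them in a $d$-cycle. Then
$\tau^d$ is the identity on $K$, while the subfield of $K$ fixed by $\tau$ is
proper, hence equal to $F$. Thus $h\mapsto\tau(h)/h$ embeds $H$ in
$\Fb^\times$, and some $\xi=\tau(h)/h$ has order $d^2$. Write
$\tau(\xi)=\xi^r$. Then
\[
1=\tau^d(h)/h=\xi^{1+r+\dots+r^{d-1}},
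\]
so $d^2$ divides $1+r+\dots+r^{d-1}$. In particular
$r\equiv r^d\equiv1\pmod d$, say $r=1+td$. The sum is then congruent to
$d+td\binom d2$ modulo $d^2$. Hence $d\nmid\binom d2$, that is, $d=2$.
\end{proof}

\section{The criterion for local points}\label{main}

We can now prove the theorem of Jordan, Livn\'e and Varshavsky.

\begin{theorem}[{\cite[Theorem 4.1]{JLV}}]\label{T}
Consider the following conditions on a group $\Delta$ with
$Z\Gamma\subset\Delta\subset\Gamma$:
\begin{itemize}
\item[(i)] $P\Delta$ is finite;
\item[(ii)] $\deg\Delta=dk\bbZ+fk_+\bbZ$;
\item[(iii)] $d$ divides $efk_+m$, where $m=|P\Delta'|$.
\end{itemize}

a) If $X$ has an $L$-rational point, then some $\Delta$ satisfies
{\rm(i)--(iii)}.

b) Suppose that some $\Delta$ satisfies {\rm(i)--(iii)}. If $d\mid efk_+$ or
if $d$ is prime, then $X$ has an $L$-rational point. In particular, it has one
if $P\Gamma'$ is torsion-free.
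\end{theorem}

\begin{proof}
a) Let $P=[v]\in\Omega(\Fb)$ satisfy $(*)$. Then $\|\ell\|=|\ell v|$ is a norm
on $F^d$. Call $\gamma\in\GL_d(F)$ a \emph{similitude} if there is a constant
$\rho(\gamma)$ with $\|\ell\gamma\|=\rho(\gamma)\|\ell\|$ for all $\ell$. Let
$\Delta$ be the group of similitudes in $\Gamma$ whose degree lies in
$dk\bbZ+fk_+\bbZ$. It contains $Z\Gamma$. It also contains every $\gamma$
occurring in $(*)$, because $\gamma v=\lambda\sigma(v)$ gives
$\|\ell\gamma\|=|\lambda\sigma(\ell v)|=|\lambda|\,\|\ell\|$. This proves (ii).

Every element of $\Delta$ has a scalar multiple in the set of matrices
$\gamma$ satisfying $\|\ell\|\leq\|\ell\gamma\|\leq p\|\ell\|$ for all $\ell$.
This set is closed and bounded, and consists of invertible matrices, so it is
a compact subset of $\GL_d(F)$. Since $P\Gamma$ is discrete, (i) follows. In
particular each $\gamma\in\Delta$ has a scalar power, whence
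$\rho(\gamma)=|\det\gamma|^{1/d}$.

For (iii), fix $\delta\in\Delta$ of degree $fk_+$ and a nonzero $\ell\in F^d$.
Consider the $F$-rational function $u([x])=\ell\delta x/\ell x$ on $\Omega$,
and put
\[
U=\prod_{g\in P\Delta'}u(gP).
\]
Each factor has absolute value $\|\ell\delta g\|/\|\ell g\|=\rho(\delta)$, so
$\val U=mfk_+/d$. If $\sigma\in W_L$ has degree $0$, then $\sigma P=hP$ with
$h\in\Delta'$, so $\sigma$ permutes the factors. Hence $U\in L^\nr$ and
$\val U\in\frac1e\bbZ$, which is (iii).

\smallskip
b) I) Suppose that $d$ divides $efk_+=[L:F]$. Choose $\delta\in\Delta$ of
degree $fk_+$. Lemma~\ref{resolvent} with $A=\delta$ gives a point of
$\Omega(\Fb)$ satisfying $(*)$. This covers the case of a torsion-free
$P\Gamma'$, since there $m=1$.

\smallskip
II) Suppose that $d$ is a prime not dividing $efk_+$. Then $d\mid m$ by (iii),
and $P\Delta/P\Delta'$ has order $d$ by (ii), since $k\mid k_+$. A Sylow
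$d$-subgroup $S$ of $P\Delta$ maps onto this quotient. Its normal subgroup
$S\cap P\Delta'$ is nontrivial, and so contains an element of order $d$ central
in $S$. Adjusting degrees by $Z\Gamma$, we obtain $\delta,g\in\Delta$ with
images in $S$, such that $g$ has order $d$ modulo scalars and
\[
\deg\delta=fk_+,\qquad \deg g=0,\qquad
\delta g=\zeta g\delta\quad(\zeta\in F^\times).
\]
Comparison of determinants gives $\zeta^d=1$. By Lemma~\ref{points} it is
enough to find $P\in\Omega(\Fb)$ such that
\begin{equation}\label{goal}
\sigma P\in\langle g\rangle\,\delta^jP
\qquad\text{whenever $\sigma\in W_L$ has degree $jfk_+$.}
\end{equation}
A power of $\delta$ is scalar, so every eigenvalue of $\delta$ has valuation
$fk_+/d$. This fraction is in lowest terms, so the characteristic polynomial
of $\delta$ is irreducible over $F$. Thus $K=F[\delta]$ is a field of degree
$d$, and we may identify the $K$-module $F^d$ with $K$.

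If $\zeta\neq1$, let $P$ be one of the $d$ eigenlines of $\delta$. These lines
are conjugate over $F$ and span $\Fb^d$, so $P\in\Omega(\Fb)$. The element $g$
carries the line with eigenvalue $\mu$ to the line with eigenvalue $\zeta\mu$,
so $\langle g\rangle$ permutes them transitively. As $\sigma P$ is an eigenline
and $\delta P=P$, we get \eqref{goal}.

If $\zeta=1$, then $g$ is $K$-linear, so $g\in K$. Since $\delta\notin\Delta'$,
the elements $\delta$ and $g$ generate a $d$-subgroup of $K^\times/F^\times$ of
order at least $d^2$. By Lemma~\ref{radical}, $d=2$. In the algebra
$\Fb^2=K\otimes_F\Fb\simeq\Fb\times\Fb$ the element $g$ has the form
$(\alpha,-\alpha)$, because $g^2\in F$ and $g\notin F$. Squaring in this
algebra therefore induces a surjection $s:\bbP^1(\Fb)\to\bbP^1(\Fb)$ whose
fibers are the orbits of $\langle g\rangle$. It commutes with $\Gal(\Fb/F)$,
and $s\circ\delta=\delta^2\circ s$. Let $Q$ be given by Lemma~\ref{resolvent}
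for $A=\delta^2$, and choose $P$ with $s(P)=Q$. Then
\[
s(\sigma P)=\sigma Q=\delta^{2j}Q=s(\delta^jP),
\]
which is \eqref{goal}. Finally, suppose that $P$ lies in
$\bbP^1(F)=K^\times/F^\times$. Then \eqref{goal} with $j=1$ shows that some
$g^i\delta\in K^\times$ fixes $P$, and so is a scalar. This is impossible, as
its degree is odd. Hence $P\in\Omega(\Fb)$.
\end{proof}

\begin{remarks}
a) The division into I) and II) follows \cite{JLV}, and Lemma~\ref{points} is
a form of the descent lemma used there. From the same source come the norm
equation for $\lambda$, the use of $d$ independent elements of $L$, the central
element of a Sylow subgroup, and the eigenline argument for $\zeta\neq1$. The
norm in part a) is the one by which Drinfeld \cite{Dr} maps $\Omega$ to the
Bruhat--Tits building.

b) The proof departs from \cite{JLV} in three places. The product $U$ replaces
the study of the field of definition of $P$ and of its ramification. The sum
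in Lemma~\ref{resolvent} is of the kind familiar from Hilbert's Theorem 90,
but taking $c$ to be a cyclic vector makes it avoid all rational hyperplanes at
once. Lastly, the case for which \cite{JLV} uses class field theory, in which
$d^2$ divides the order of $\delta$ modulo scalars, is empty for odd $d$ by
Lemma~\ref{radical}; for $d=2$ a square root takes the place of the class
field.
\end{remarks}

\section{Two special cases}\label{special}

Let first $d=2$, so that $k_+$ is $k$ or $2k$. A finite subgroup of
$\PGL_2(F)$ fixes a point of the Bruhat--Tits tree, and an element of odd
degree exchanges the two parity classes of vertices. Hence an element $\gamma$
of odd degree and of finite order modulo scalars has exactly one fixed point,
the midpoint of an edge $e_\gamma$. When $X$ is a component of a Shimura curve,
the following is \cite[Theorem 5.5]{JLV}, and we deduce it in the same way.

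\begin{corollary}
Let $d=2$.

a) If $2k\mid fk_+$, then $X(L)\neq\emptyset$.

b) Otherwise $X(L)\neq\emptyset$ precisely when $\Gamma$ contains an element
$\gamma$ of degree $k$ and of finite order modulo scalars, subject for odd $ek$
to the further condition that the stabilizer in $P\Gamma$ of the oriented edge
$e_\gamma$ has even order.
\end{corollary}

\begin{proof}
For a) take $\Delta=Z\Gamma$. In b) we have $k_+=k$ and $f$ is odd, so (ii)
says that $\Delta$ contains an element $\gamma$ of degree $k$. For even $ek$
condition (iii) is automatic, and we may take
$\Delta=\langle\gamma\rangle Z\Gamma$. For odd $ek$ it says that $m$ is even.
The largest $\Delta$ which contains $\gamma$ and satisfies (i) is then the
stabilizer of the midpoint of $e_\gamma$, and its subgroup $\Delta'$ is the
stabilizer of the oriented edge.
\end{proof}

Now let $d=4$ and $F=L=\bbQ_3$. Embed $R=\bbZ[\sqrt{-2},1/3]$ in $\bbQ_3$ so
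that $\val(1+\sqrt{-2})=1$, and put
\[
\Gamma=\{\gamma\in\GL_4(R):{}^t\overline\gamma\,\gamma=1\}
\subset\GL_4(\bbQ_3),
\]
where the bar is complex conjugation. This group shows that the additional
hypothesis in Theorem~\ref{T}~b) cannot be dropped.

\begin{proposition}
The group $\Gamma$ satisfies {\rm A)--C)} and has a subgroup satisfying
{\rm(i)--(iii)}, but $X(\bbQ_3)=\emptyset$.
\end{proposition}

\begin{proof}
We have $\Gamma=\mathbf U(\bbZ[1/3])$ for a unitary group $\mathbf U$ with
$\mathbf U(\bbQ_3)=\GL_4(\bbQ_3)$. Since $\mathbf U(\bbR)$ is compact,
$\mathbf U(\bbZ[1/3])$ is discrete and cocompact in $\mathbf U(\bbQ_3)$
\cite[\S5.4]{PR}. The group $Z\Gamma=\{x\in R:x\overline x=1\}$ contains
$\det\Gamma$. It also contains $z=(1+\sqrt{-2})^2/3$, of valuation $1$, so it is
cocompact in $\bbQ_3^\times$. This gives A)--C) and $k=1$.

Let $\Pi\in\Gamma$ act on the standard basis by
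$b_1\mapsto b_2\mapsto b_3\mapsto b_4\mapsto zb_1$. Then $\Pi^4=z$ and
$\deg\Pi=1$, so $k_+=1$. Let $\Delta$ be generated by $Z\Gamma$, $\Pi$ and the
diagonal matrices with entries $\pm1$. Then $|P\Delta|=32$, $\deg\Delta=\bbZ$
and $m=8$, so (i)--(iii) hold.

Suppose that $P=[v]\in\Omega(\Fb)$ satisfies $(*)$, and attach to it
$\|\cdot\|$, $\delta$, $\ell$ and $u$ as in the proof of Theorem~\ref{T}~a).
For $0\leq i\leq3$ we have $\val(\ell\delta^iv)=\val(\ell v)+i/4$. So in a
nontrivial $\bbQ_3$-linear combination of the $\ell\delta^iv$ exactly one term
has the least valuation, and that valuation determines its index $i$. It
follows that the $\ell\delta^i$ form a basis of $\bbQ_3^4$, and that
\[
\|\ell_1\|=\|\ell_2\|\neq0\quad\Longrightarrow\quad
\ell_1v/\ell_2v\equiv\pm1 ,
\]
where $\equiv$ denotes equality in the residue field of $\Fb$. If
$\sigma\in W_L$ has degree $0$, then $\sigma P=hP$ for a similitude $h$ with
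$\rho(h)=1$. Therefore
\[
\frac{\sigma(u(P))}{u(P)}
=\frac{\ell\delta hv}{\ell\delta v}\cdot\frac{\ell v}{\ell hv}\equiv\pm1 .
\]
But $u(P)$ is a unit times $3^{1/4}$, and $\sigma$ acts trivially on the
residue field, so the left side is congruent to $\sigma(3^{1/4})/3^{1/4}$.
Since $x^4-3$ is irreducible over $\bbQ_3^\nr$, we can choose $\sigma$ so that
this ratio is $\sqrt{-1}$. As $\sqrt{-1}\not\equiv\pm1$, we have a
contradiction.
\end{proof}

\end{document}
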